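\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathsf{X}\,}
\newcommand{\F}{\mathsf{F}\,}
\newcommand{\G}{\mathsf{G}\,}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\tsys}{\mathcal{S}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\twoexp}{\textsc{2ExpTime}}

\title{Strategies for Hyperliveness by Counting Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $\forall^*\exists^*$ HyperLTL formula can be verified by finding a strategy
that builds the existentially quantified traces step by step. Coenen,
Finkbeiner, S\'anchez, and Tentrup showed that this method is sound and that
deciding whether such a strategy exists is \twoexp-complete. Their upper bound
relies on distributed synthesis, and known direct proofs rely on a
determinization of B\"uchi automata or on a decomposition theorem for LTL.
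In this paper, we give an elementary proof that needs none of these. On every
word, the expansion laws of an LTL formula have finitely many solutions, and
the true one is eventually the lexicographically least. A monitor that is told
the number of solutions can therefore evaluate the formula in the limit.
One monitor for each possible number gives a deterministic parity automaton of
doubly exponential size. We also include proofs of the classical steps that
complete the argument.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

HyperLTL~\cite{CFKMRS14} compares several executions of a system by
quantifying over its traces. Many security requirements need both kinds of
quantifiers. The formula
\[
  \forall \pi.\ \exists \pi'.\ \G\big(\neg h_{\pi'} \land
  (o_\pi \leftrightarrow o_{\pi'})\big),
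\]
for instance, says that whatever is observed on the output $o$ could also have
been produced with the secret input $h$ switched off.

Coenen, Finkbeiner, S\'anchez, and Tentrup~\cite{CFST19} verify such formulas
with a game. The $\forall$-player supplies the inputs of $\pi$, the
$\exists$-player supplies those of $\pi'$, and the $\exists$-player wins if the
two traces satisfy the body of the formula. Their central result has two parts:
a winning strategy proves the formula~\cite[Thm.~4]{CFST19}, and the existence
of a winning strategy is a \twoexp-complete problem~\cite[Thm.~6]{CFST19}.
The first part follows directly from the definitions. The difficulty lies in
the second, whose upper bound they obtain from the decidability of distributed
synthesis~\cite{FS05}, a result based on tree automata.

The obstacle to a direct proof is that the body of the formula speaks about the
future, while the game runs forward. In this paper, we overcome this obstacle
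with a counting argument. We read the expansion laws, such as
$\alpha\U\beta \equiv \beta\lor(\alpha\land\X(\alpha\U\beta))$, as equations
that compute the values of the subformulas at one position from their values at
the next. On an infinite word these equations may have several solutions, but
only finitely many, say $r$. At every late position, the true values are
the lexicographically least of the $r$ candidates. To find the candidates for a
position, it suffices to read on until all but $r$ valuations have been ruled
out. The number $r$ is unknown, so we try all numbers in parallel. Those
that are too small eventually wait forever, and the least one that keeps
answering is $r$ itself. This is a parity condition.

The argument takes three short lemmas (Lemmas~\ref{lem:least}--\ref{lem:monitor})
and is our contribution. The remaining steps are known: soundness, the solution
of parity games, and the lower bound. We prove them too, so that the only
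results used without proof are K\"onig's lemma and, for the lower bound, the
equality of \twoexp{} and alternating exponential space~\cite{CKS81}.

\paragraph{\bf Related Work.}
The classical route to the upper bound, going back to Pnueli and
Rosner~\cite{PR89}, translates the formula into a B\"uchi automaton,
determinizes it with Safra trees~\cite{Saf88,Pit07}, and solves the resulting
game. The Safraless procedure of Kupferman and Vardi~\cite{KV05} and bounded
synthesis~\cite{FS13} remove determinization from the algorithm, but use it to
prove their bounds.

The simplest alternatives that we know are the Master Theorem of Esparza,
K\v{r}et\'insk\'y, and Sickert~\cite{EKS20} and the normalization of Esparza,
Rubio, and Sickert~\cite{ERS24}. Work from 2026 continues to build on
them~\cite{KMP26,LP26}. These proofs rewrite the formula, for example under
guesses about the limit behavior of its subformulas, and prove the rewriting
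correct. They then build automata for the resulting fragments and combine them
into a Rabin automaton. A parity condition takes a further
construction~\cite{EKRS17,KMP26}. Our proof does not rewrite the formula,
has one kind of component, and gives the parity condition directly.

The closest construction is that of Morgenstern and
Schneider~\cite{MS08,MS10}. They determinize the standard LTL
tableau~\cite{VW94} using the fact that its runs never merge, which we also
use. Backward determinism is studied by Carton and Michel~\cite{CM03}, and by
Preugschat and Wilke~\cite{PW17}, who obtain the correct run as a fixed point,
one component at a time. The finiteness of the number of infinite branches is
exploited in the complementation of finitely ambiguous
automata~\cite{Rab18,LVZ20}. The resets of our monitors resemble
breakpoints~\cite{MH84}. In these works, an acceptance condition singles out
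the correct runs. To our knowledge, it is new to replace that condition by a
fixed order, and to recover the least run from the number of runs.

Strategies alone are not a complete proof method for HyperLTL. Beutner and
Finkbeiner~\cite{BF22} make the method complete with $\omega$-regular
prophecies. We do not treat prophecies here.

%=====================================================================
\section{Preliminaries}
%=====================================================================

We write $\im g$ for the image of a map $g$, and $\id$ for the identity.

\paragraph{HyperLTL.}
LTL formulas are built from atoms with $\neg$, $\lor$, $\X$, and $\U$, and are
evaluated on infinite words whose letters are sets of atoms. The formula
$\X\alpha$ holds at position $i$ if $\alpha$ holds at $i+1$. The formula
$\alpha\U\beta$ holds at $i$ if $\beta$ holds at some $j\ge i$ and $\alpha$
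holds at $i,\dots,j-1$. The other connectives, $\F$ (eventually), and $\G$
(always) are the usual abbreviations. A word satisfies a formula if the formula
holds at position~$0$.

A HyperLTL formula is a prefix of trace quantifiers followed by an LTL formula
$\varphi$, the \emph{body}, over atoms $a_\pi$. An assignment of traces to the
variables defines a word, in which $a_\pi$ belongs to the $i$-th letter iff $a$
holds at position $i$ of the trace assigned to $\pi$. The body is evaluated on
this word. We abbreviate blocks of quantifiers by $\forall^n$ and $\exists^m$.

\paragraph{Transition Systems.}
A transition system $\tsys=\langle S,s_0,\tau,l\rangle$ with inputs
$\Upsilon=2^I$ and outputs $\Gamma=2^O$ has a finite set $S$ of states, an
initial state $s_0$, transitions $\tau\colon S\times\Upsilon\to S$, and labels
$l\colon S\to\Gamma$. An input sequence $\upsilon_0\upsilon_1\dots$ produces the
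states $s_{i+1}=\tau(s_i,\upsilon_i)$ and the trace whose $i$-th letter is
$\upsilon_i\cup l(s_i)$. We write $\tsys\models\Phi$ if $\Phi$ is true when its
quantifiers range over the traces of $\tsys$.

\paragraph{Automata and Games.}
A deterministic parity automaton has a finite set $Q$ of states, an initial
state $q_0$, a transition function $\delta$, and a natural number, its
\emph{color}, on each state. It accepts a word if the \emph{least} color that
occurs infinitely often in the run is even.

A parity game is a finite directed graph in which every vertex has a color, an
owner ($\exists$ or $\forall$), and at least one successor. The owner of the
current vertex picks the next one. The $\exists$-player wins a play if the
least color that occurs infinitely often is even, and the $\forall$-player wins
otherwise. A strategy is \emph{positional} if its moves depend only on the
current vertex.

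\paragraph{Strategies.}
Fix $\tsys$ and a formula $\forall^n\exists^m\varphi$. A \emph{strategy} is a
map $\sigma\colon(\Upsilon^n)^*\to\Upsilon^m$. Given
$x=x_0x_1\dots\in(\Upsilon^n)^\omega$, we feed $x$ to $n$ copies of $\tsys$ and
the inputs $y_i=\sigma(x_0\dots x_{i-1})$ to $m$ further copies. The word
defined by the $n+m$ traces is the \emph{outcome} of $\sigma$ against $x$. The
strategy is \emph{winning} if all its outcomes satisfy $\varphi$. This is the
condition written
$\tsys^n\times(\tsys^m\,\|\,\sigma)\models\forall\pi^*.\,\mathit{zip}(\varphi)$
in~\cite{CFST19}. For a formula $\exists^m\forall^n\varphi$ the definitions are
the same, except that $y_i$ may depend only on $i$.

A strategy is \emph{finite-state} if it is computed by a transition system with
inputs $\Upsilon^n$ and labels $\Upsilon^m$. The \emph{strategy realizability
problem} asks, given $\tsys$ and $\forall^n\exists^m\varphi$, whether there is
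a winning strategy.

%=====================================================================
\section{Model Checking with Strategic Choice}
%=====================================================================

\subsection{Given Strategies}

We begin with soundness. The argument is that of~\cite[Thm.~4]{CFST19}, and we
claim no improvement on it.

\begin{theorem}[Soundness]\label{thm:sound}
Let $\Phi$ be $\forall^n\exists^m\varphi$ or $\exists^m\forall^n\varphi$. If
there is a winning strategy for $\tsys$ and $\Phi$, then $\tsys\models\Phi$.
\end{theorem}
\begin{proof}
Every $n$-tuple of traces is produced by some input sequence $x$. The $m$
traces that the strategy produces against $x$ are witnesses for this tuple. For
the prefix $\exists^m\forall^n$ they do not depend on $x$. \qed
\end{proof}

\subsection{Synthesized Strategies}

The rest of this section proves the main theorem. It contains
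\cite[Thm.~6]{CFST19} and the bound on the size of strategies that is drawn
from it there.

\begin{theorem}[Strategy Synthesis]\label{thm:main}
Strategy realizability for $\forall^*\exists^*$ HyperLTL is \twoexp-complete.
If there is a winning strategy for $\tsys$ and $\forall^n\exists^m\varphi$,
then a finite-state winning strategy with at most
$|S|^{n+m}\cdot 2^{2^{O(|\varphi|)}}$ states can be computed in doubly
exponential time.
\end{theorem}

We first turn the body $\varphi$ into a deterministic parity automaton, then
solve the game, and finally prove the lower bound.

\subsubsection{Solutions of the Expansion Laws.}

List the $\ell$ subformulas of $\varphi$ so that each comes after its own proper
subformulas. A \emph{valuation} $t\in T=\{0,1\}^\ell$ gives each subformula
$\psi$ a bit $t(\psi)$. We order $T$ lexicographically along the list, with
$0<1$, and put $N=|T|=2^\ell$.

Every letter $a$ defines a map $f_a\colon T\to T$. The valuation $t=f_a(t')$ is
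computed along the list by the expansion laws, where $p$ is an atom:
\begin{gather*}
  t(p)=1 \text{ iff } p\in a, \qquad
  t(\neg\alpha)=\neg t(\alpha), \qquad
  t(\alpha\lor\beta)=t(\alpha)\lor t(\beta),\\
  t(\X\alpha)=t'(\alpha), \qquad
  t(\alpha\U\beta)=t(\beta)\lor\big(t(\alpha)\land t'(\alpha\U\beta)\big).
\end{gather*}
Fix a word $w=w_0w_1\dots$. A \emph{solution} is a sequence
$t_0t_1\dots\in T^\omega$ with $t_i=f_{w_i}(t_{i+1})$ for all $i$. Put
$f_{i,j}=f_{w_i}\circ\dots\circ f_{w_{j-1}}$ and $f_{i,i}=\id$, so that
$t_i=f_{i,j}(t_j)$ for every solution and all $i\le j$. One solution is the
\emph{true solution} $\theta$, where $\theta_i(\psi)=1$ iff $\psi$ holds at
position $i$ of $w$. Our aim is to determine $\theta_0(\varphi)$.

\begin{lemma}[The True Solution is Eventually Least]\label{lem:least}
If $t\ne\theta$ is a solution, then $\theta_j<t_j$ for all sufficiently large
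$j$.
\end{lemma}
\begin{proof}
Let $\chi$ be the first subformula in the list on which $t$ and $\theta$ differ
somewhere, say at position $i$. They agree everywhere on all earlier
subformulas. Hence $\chi=\alpha\U\beta$, since the other laws determine $\chi$
from the word and earlier subformulas. By the law for $\U$, a difference on
$\chi$ at position $j$ forces $\beta$ to be false at $j$, and forces a
difference on $\chi$ at $j+1$. So at all $j\ge i$ the two solutions differ on
$\chi$, and $\beta$ is false. Thus $\theta_j(\chi)=0$ and $t_j(\chi)=1$ for all
$j\ge i$. \qed
\end{proof}

Let $r$ be the number of solutions, and let
$R_i=\{t_i \mid t \text{ is a solution}\}$.

\begin{lemma}[Counting Solutions]\label{lem:count}
\begin{enumerate}
\item[(a)] We have $1\le r\le N$. For all sufficiently large $i$, we have
  $|R_i|=r$ and $\min R_i=\theta_i$.
\item[(b)] For every $i$, we have $R_i\subseteq\im f_{i,j}$ for all $j\ge i$,
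  with equality for all sufficiently large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Solutions that agree at one position agree at all earlier ones. So any
finitely many distinct solutions take pairwise distinct values at all large
positions. This gives $r\le N$, and $|R_i|=r$ for large $i$. The claim on the
minimum is Lemma~\ref{lem:least}, applied to the $r-1$ other solutions.

(b) The inclusion holds because $t_i=f_{i,j}(t_j)$. The finite sets
$\im f_{i,j}$ decrease with $j$, so they are eventually constant. If $v$ lies in
all of them, there are arbitrarily long sequences $t_0\dots t_j$ that obey the
laws and have $t_i=v$. By K\"onig's lemma, $v\in R_i$. \qed
\end{proof}

\begin{example}
Let $\varphi=\neg\F\neg\F p$, which says that $p$ holds infinitely often. We
show only the bits of $\F p$ and $\F\neg\F p$. If $p$ holds infinitely often,
the solutions are the constant sequences $10$ and $11$. Otherwise there is a
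third solution, which is eventually $01$. In each case the least one is the
true one.
\end{example}

\subsubsection{Monitors.}

For $k=1,\dots,N$, the monitor $M_k$ works on the assumption that $r=k$. Its
state is a pair $(e,g)$ of maps $T\to T$, initially $(\id,\id)$. On reading a
letter $a$, it computes $g'=g\circ f_a$ and proceeds as follows.
\begin{itemize}
\item If $|\im g'|>k$, it moves to $(e,g')$.
\item If $|\im g'|\le k$, it \emph{reports} the bit that the valuation
  $e(\min\im g')$ gives to $\varphi$, and moves to $(e\circ g',\id)$.
\end{itemize}
By induction, its state after $j$ letters is $(f_{0,i},f_{i,j})$. Here $i$, the
\emph{checkpoint}, is the number of letters that had been read at the last
report, or $0$ if there was none.

\begin{lemma}[Correctness of the Monitors]\label{lem:monitor}
The monitors $M_k$ with $k<r$ report finitely often. The monitor $M_r$ reports
infinitely often, and all but finitely many of its reports equal
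$\theta_0(\varphi)$.
\end{lemma}
\begin{proof}
Call $i$ \emph{late} if $|R_i|=r$ and $\min R_i=\theta_i$. By
Lemma~\ref{lem:count}(a), almost all positions are late. Every report moves the
checkpoint forward. From a late checkpoint $i$, a monitor $M_k$ with $k<r$
never reports, because $|\im f_{i,j}|\ge|R_i|=r$ for all $j\ge i$.

From every checkpoint $i$, the monitor $M_r$ reports again, because
$\im f_{i,j}=R_i$ for large $j$ and $|R_i|\le r$. When it reports from a late
checkpoint, the image contains $R_i$ and has at most $r=|R_i|$ elements. So the
image is $R_i$, and its minimum is $\theta_i$. Since
$f_{0,i}(\theta_i)=\theta_0$, the report is $\theta_0(\varphi)$. \qed
\end{proof}

\begin{corollary}[Determinization]\label{cor:dpa}
The words that satisfy $\varphi$ are recognized by a deterministic parity
automaton with at most $2N\cdot N^{2N^2}$ states and $2N$ colors.
\end{corollary}
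\begin{proof}
Run the $N$ monitors, each with $N^{2N}$ states, in parallel. Give a report of
$M_k$ the color $2k$ if it is $1$, and $2k+1$ if it is $0$. Every step has a
report, since $M_N$ always reports. The automaton stores the least color
reported in the last step (initially $2$), and this is the color of its state.
By Lemma~\ref{lem:monitor}, the least color that occurs infinitely often is
$2r$ if $\theta_0(\varphi)=1$, and $2r+1$ otherwise. \qed
\end{proof}

\subsubsection{Solving the Game.}

The next lemma is the positional determinacy of parity games~\cite{EJ91,Mos91}.
We give the recursive proof of McNaughton and Zielonka~\cite{McN93,Zie98}.

\begin{lemma}[Parity Games]\label{lem:game}
A parity game with $v$ vertices and $d$ colors can be partitioned into two
regions, one for each player, such that each player has a positional strategy
that wins from the player's region and keeps the play inside it. The regions
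and strategies can be computed in time $v^{d+O(1)}$.
\end{lemma}
\begin{proof}
A player's \emph{attractor} of a set consists of the vertices from which that
player can force a visit to the set. Backward search computes it in polynomial
time, with a positional strategy that forces the visit. Deleting the attractor
leaves a game, from which that player has no move into the deleted part.

We use induction on $v$, the empty game being trivial. Let $c$ be the least
color, $P$ the player favored by its parity, and $P'$ the opponent. Delete
$P$'s attractor $A$ of the vertices of color $c$, solve the rest, and let $Z$ be
the region of $P'$ there.

If $Z$ is empty, $P$ wins everywhere by following the inductive strategy outside
$A$ and the attractor strategy inside $A$, moving arbitrarily at color $c$.
Indeed, a play either sees $c$ infinitely often or eventually stays
outside~$A$.

Otherwise $P'$ wins from $Z$ in the whole game as well, since $P$ cannot move
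from $Z$ into $A$. So $P'$ wins from its attractor $B$ of $Z$, without leaving
$B$. Delete $B$ and solve the rest. The region of $P$ there remains winning,
since $P'$ cannot move into $B$. The region of $P'$ there, together with $B$,
is winning for $P'$, since the only new plays are those that enter $B$.

The first recursive call has fewer colors, and the second unfolds into a loop
of at most $v$ rounds. The running time thus satisfies
$\mathit{time}(d)\le v\cdot(\mathit{time}(d-1)+v^{O(1)})$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, upper bound]
Take the automaton of Corollary~\ref{cor:dpa} and form the following parity
game. At a vertex $(\mathbf{s},q)\in S^{n+m}\times Q$, the $\exists$-player
picks $y\in\Upsilon^m$ and moves to $(\mathbf{s},q,y)$. There the
$\forall$-player picks $x\in\Upsilon^n$. The inputs $x,y$ and the labels of
$\mathbf{s}$ determine a letter $a$ and successor states $\mathbf{s}'$, and the
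play moves to $(\mathbf{s}',\delta(q,a))$. Each vertex has the color of its
component $q$, and the play starts at $((s_0,\dots,s_0),q_0)$. The
$\exists$-player wins a play iff its sequence of letters satisfies $\varphi$.

Apply Lemma~\ref{lem:game}. If the initial vertex is in the region of the
$\forall$-player, his strategy produces, against every $\sigma$, an outcome that
violates $\varphi$. Otherwise the positional strategy of the $\exists$-player
is a finite-state winning strategy. Its states are the pairs $(\mathbf{s},q)$,
its label is the chosen $y$, and its transition on $x$ is that of the game. It
has $|S|^{n+m}\cdot|Q|$ states, and $|Q|\le 2^{2^{O(|\varphi|)}}$.

For an instance of size $L$, the numbers $n$, $m$, $\ell$, $\log|S|$, and
$\log|\Upsilon|$ are $O(L)$. So the game has $v\le 2^{2^{O(L)}}$ vertices and
$d\le 2^{O(L)}$ colors, and it is built and solved in time $2^{2^{O(L)}}$. \qed
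\end{proof}

In particular, a search through strategies of increasing size, as in bounded
synthesis, can stop at the bound of Theorem~\ref{thm:main}. It is therefore a
decision procedure.

\subsubsection{The Lower Bound.}

Let $\tsys$ have one state, one input proposition, and no outputs. Each trace
variable is then an arbitrary stream of bits, set by the $\forall$-player or by
the $\exists$-player according to its quantifier. So strategy realizability
contains LTL realizability, which is \twoexp-hard~\cite{PR89,Ros92}. For
completeness we give a direct reduction. It is the standard encoding of
alternating machines, in which the opponent points out an error after it has
been made (cf.~\cite{VS85,ALM03}).

\begin{proof}[of Theorem~\ref{thm:main}, lower bound]
Every language in \twoexp{} is accepted by an alternating Turing machine $M$ in
exponential space~\cite{CKS81}. We make the usual assumptions. The machine has
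one tape and halts on all computations. It has two options in each non-halting
state, and a halting configuration repeats forever. On input $\xi$, its tape
has cells $0,\dots,W-1$, where $W=2^k>|\xi|+2$ and $k$ is polynomial in
$|\xi|$. The input starts in cell $1$, and the head never visits the two outer
cells.

Write a configuration as $W$ symbols of a fixed alphabet, with the state
attached to the scanned cell, and a computation as the concatenation
$z_0z_1\dots$ of its configurations. Give each position $j$ two further bits
$b_j,u_j$, and put $\kappa_j=(z_j,b_j,u_j)$. If $j$ is the position of the head,
$M$ takes option $b_j$ in an existential state and option $u_j$ in a universal
state. The new content of a cell depends only on the cell and its neighbors.
Hence there is a fixed function $\mathit{step}$ such that $z$ is the computation
selected by these bits iff $z_0\dots z_W$ is the initial configuration followed
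by a blank and, for all $j\ge0$,
\[
  z_{j+W+1}=\mathit{step}(\kappa_j,\kappa_{j+1},\kappa_{j+2}). \tag{$*$}
\]

The $\exists$-player sets $z$ (coded in a fixed number of bits), $b$, and bits
$c_1,\dots,c_k$. The $\forall$-player sets $u$ and bits $d_1,\dots,d_k$. Put
$\mathit{sel}=\bigwedge_h(c_h\leftrightarrow\F\G d_h)$. The body $\varphi$ is
the conjunction of four formulas, all of polynomial size.
\begin{enumerate}
\item The bits $c$ count positions modulo $W$:
\[
  \textstyle\bigwedge_h\Big(\neg c_h\land
  \G\big(\X c_h\leftrightarrow(c_h\oplus\bigwedge_{h'<h}c_{h'})\big)\Big).
\]
\item The prefix $z_0\dots z_W$ is correct. The first $|\xi|+2$ symbols are
spelled out with $\X$, and
$\mathit{blank}\U(\mathit{blank}\land\bigwedge_h\neg c_h)$ holds at position
$|\xi|+2$.
\item The rejecting state never occurs in $z$.
\item For all values $\kappa,\kappa',\kappa''$ of the triple $(z,b,u)$, read as
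propositional formulas,
\[
  \G\Big(\mathit{sel}\land\kappa\land\X\kappa'\land\X\X\kappa''\to
  \X\big(\neg\mathit{sel}\U(\mathit{sel}\land
  \X[z=\mathit{step}(\kappa,\kappa',\kappa'')])\big)\Big).
\]
\end{enumerate}
Let $D$ be the number whose bits are the truth values of the formulas
$\F\G d_h$, which do not depend on the position. Given~(1), $\mathit{sel}$ holds
exactly at the positions $j\equiv D \pmod W$, and~(4) says that $(*)$ holds at
these positions.

If $M$ accepts $\xi$, the $\exists$-player counts correctly, writes the initial
configuration, and continues by $(*)$, which refers only to earlier positions.
She chooses the bits $b$ so that the computation accepts. This strategy is
winning.

Conversely, let $\sigma$ be winning. Suppose that $(*)$ fails at position $j$ of
some outcome. The $\forall$-player can repeat his moves up to position $j+W+1$
and then keep $d$ equal to $j\bmod W$ forever. This violates~(1) or~(4). So
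every outcome is a computation of $M$ on $\xi$. If $M$ rejected $\xi$, the
$\forall$-player could use the bits $u$ to steer this computation to the
rejecting state, violating~(3). Hence $M$ accepts $\xi$. \qed
\end{proof}

%=====================================================================
\section{Conclusions}
%=====================================================================

We have given an elementary proof that strategies for the existential
quantifiers of a $\forall^*\exists^*$ HyperLTL formula can be synthesized in
doubly exponential time, and that this is optimal. The step that usually
requires Safra's construction or a decomposition of the formula reduces to two
facts: the expansion laws have finitely many solutions, and the true one is
eventually the least. With the one-state system used for the lower bound, the
same proof gives the classical complexity of LTL realizability.

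The automaton was designed for a short proof. It has $2^{O(\ell\cdot4^\ell)}$
states, which is doubly exponential but more than the best known constructions
need, and we make no claim about its performance in practice.

\begin{thebibliography}{99}

\bibitem{ALM03}
Alur, R., La~Torre, S., Madhusudan, P.: Playing games with boxes and diamonds.
In: CONCUR (2003)

\bibitem{BF22}
Beutner, R., Finkbeiner, B.: Prophecy variables for hyperproperty verification.
In: CSF (2022)

\bibitem{CM03}
Carton, O., Michel, M.: Unambiguous B\"uchi automata. Theor. Comput. Sci.
\textbf{297} (2003)

\bibitem{CKS81}
Chandra, A.K., Kozen, D.C., Stockmeyer, L.J.: Alternation. J. ACM
\textbf{28}(1), 114--133 (1981)

\bibitem{CFKMRS14}
Clarkson, M.R., Finkbeiner, B., Koleini, M., Micinski, K.K., Rabe, M.N.,
S\'anchez, C.: Temporal logics for hyperproperties. In: POST (2014)

\bibitem{CFST19}
Coenen, N., Finkbeiner, B., S\'anchez, C., Tentrup, L.: Verifying
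hyperliveness. In: CAV (2019). arXiv:2005.07425

\bibitem{EJ91}
Emerson, E.A., Jutla, C.S.: Tree automata, mu-calculus and determinacy. In:
FOCS (1991)

\bibitem{EKRS17}
Esparza, J., K\v{r}et\'insk\'y, J., Raskin, J.-F., Sickert, S.: From LTL and
limit-deterministic B\"uchi automata to deterministic parity automata. In:
TACAS (2017)

\bibitem{EKS20}
Esparza, J., K\v{r}et\'insk\'y, J., Sickert, S.: A unified translation of
linear temporal logic to $\omega$-automata. J. ACM \textbf{67}(6) (2020)

\bibitem{ERS24}
Esparza, J., Rubio, R., Sickert, S.: Efficient normalization of linear temporal
logic. J. ACM (2024). arXiv:2310.12613

\bibitem{FS05}
Finkbeiner, B., Schewe, S.: Uniform distributed synthesis. In: LICS (2005)

\bibitem{FS13}
Finkbeiner, B., Schewe, S.: Bounded synthesis. STTT \textbf{15}(5--6),
519--539 (2013)

\bibitem{KMP26}
K\v{r}et\'insk\'y, J., Meggendorfer, T., Prokop, M.: SemML 2.0: Synthesizing
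controllers for LTL. arXiv:2604.24102 (2026)

\bibitem{KV05}
Kupferman, O., Vardi, M.Y.: Safraless decision procedures. In: FOCS (2005)

\bibitem{LVZ20}
Li, Y., Vardi, M.Y., Zhang, L.: On the power of unambiguity in B\"uchi
complementation. arXiv:2005.09125 (2020)

\bibitem{LP26}
Lidell, D., Piterman, N.: New translations from LTL with past to LDBA and DPA.
arXiv:2610.15479 (2026)

\bibitem{McN93}
McNaughton, R.: Infinite games played on finite graphs. Ann. Pure Appl. Logic
\textbf{65}(2) (1993)

\bibitem{MH84}
Miyano, S., Hayashi, T.: Alternating finite automata on $\omega$-words. Theor.
Comput. Sci. \textbf{32} (1984)

\bibitem{MS08}
Morgenstern, A., Schneider, K.: From LTL to symbolically represented
deterministic automata. In: VMCAI (2008)

\bibitem{MS10}
Morgenstern, A., Schneider, K.: Exploiting the temporal logic hierarchy and the
non-confluence property for efficient LTL synthesis. In: GandALF. EPTCS,
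vol.~25, pp. 89--102 (2010)

\bibitem{Mos91}
Mostowski, A.W.: Games with forbidden positions. Tech. Rep.~78, University of
Gda\'nsk (1991)

\bibitem{Pit07}
Piterman, N.: From nondeterministic B\"uchi and Streett automata to
deterministic parity automata. Log. Methods Comput. Sci. \textbf{3}(3) (2007)

\bibitem{PR89}
Pnueli, A., Rosner, R.: On the synthesis of a reactive module. In: POPL (1989)

\bibitem{PW17}
Preugschat, S., Wilke, T.: Backward deterministic and weak alternating
$\omega$-automata. arXiv:1701.01971 (2017)

\bibitem{Rab18}
Rabinovich, A.: Complementation of finitely ambiguous B\"uchi automata. In: DLT
(2018)

\bibitem{Ros92}
Rosner, R.: Modular Synthesis of Reactive Systems. Ph.D. thesis, Weizmann
Institute of Science (1992)

\bibitem{Saf88}
Safra, S.: On the complexity of $\omega$-automata. In: FOCS (1988)

\bibitem{VS85}
Vardi, M.Y., Stockmeyer, L.J.: Improved upper and lower bounds for modal logics
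of programs. In: STOC (1985)

\bibitem{VW94}
Vardi, M.Y., Wolper, P.: Reasoning about infinite computations. Inf. Comput.
\textbf{115}(1) (1994)

\bibitem{Zie98}
Zielonka, W.: Infinite games on finitely coloured graphs with applications to
automata on infinite trees. Theor. Comput. Sci. \textbf{200} (1998)

\end{thebibliography}
\end{document}
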